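# Optimal Online Scheduling and Power Allocation for Multi-Hop Energy Harvesting Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy harvesting (EH) allows relay networks to run without a power supply, but the known optimal policies for such networks need the energy arrivals, or at least their statistics, in advance. In this paper, we determine the fraction of the offline throughput that can be guaranteed with no such knowledge. For multi-hop networks with finite batteries, the optimal worst-case fraction depends on two parameters and not on the network size: the fractional chromatic number $\chi$ of the conflict graph and the maximum out-degree $\Delta$. For Gaussian links it is the root $\rho$ of
$$\Delta\rho\int_0^1\big(xe^{1-x}\big)^{-\chi\rho}\,dx=1,$$
which is about $0.602$ for a single link and $0.395$ for half-duplex chains of any length. The key tool is a running version of the directional water-filling level. It yields a distributed policy that attains $\rho$ at every deadline, up to an additive constant set by the relay batteries. No centralized or randomized policy guarantees more. For equal-bandwidth Gaussian chains with infinite relay batteries and $\chi\ge2$, a second policy guarantees the fraction $1/(3\chi)$ with no additive loss, which is optimal within a factor of 3.

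## I. Introduction

Relaying is a natural way to extend the range of EH devices. Each node must decide when to transmit and how fast to empty its battery, and the right decision depends on energy that has not yet arrived. Spending quickly is inefficient because rate is concave in power, while spending slowly lets the battery overflow. In a multi-hop network the links also compete for channel time, and it is not known which of them will become the bottleneck. We ask how much throughput can be guaranteed despite this uncertainty.

### A. Related Works and Motivations

The *offline* problem, in which all arrivals are known beforehand, is well understood. For a single link it is solved by directional water-filling (DWF) and its finite-battery variant [2]–[4]. Luo, Zhang and Letaief [1] showed that DWF also determines the optimal schedule of a half-duplex two-hop system with an EH source and a non-EH relay. They assumed a known EH profile and left finite batteries for future work. Two-hop systems with an EH source and EH relays were treated offline in [5].

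Most *online* results rely on a statistical model. For a single Gaussian link with i.i.d. arrivals of known mean, the fixed fraction policy attains half of the optimal throughput [6], and the maximin policy improves this factor to $1-1/e$ [7]. The recent paper [8] notes that no satisfactory closed-form policy is available beyond i.i.d. arrivals. For networks with stochastic arrivals, Lyapunov methods approach the optimum as the batteries grow [9].

For *arbitrary* arrivals, the completion time problem is settled. With infinite batteries, the optimal competitive ratio is 2, for a single link and for acyclic networks [10]–[12]. With finite batteries it is unbounded [11]. Less is known about throughput. If the fading is also arbitrary, the guaranteed fraction decays with the number of slots [13]. For a static link, [14] bounds the additive rate gap by the logarithm of the number of slots. To the best of our knowledge, the optimal competitive ratio for throughput with a finite battery was unknown even for one static link, and no constant ratio was known for multi-hop networks.

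### B. Contributions

We determine this ratio for a broad class of concave rate functions. Theorem 1 bounds it from above, even for centralized and randomized policies that know the deadline. Theorem 2 attains the bound with a deterministic policy in which each node looks only at its own past arrivals. The guarantee does not deteriorate with the number of hops. It includes an additive term proportional to the relay batteries, so Theorem 3 treats infinite relay batteries, the setting of [1], separately.

Several ingredients come from earlier work. Writing a concave function as a mixture of the functions $\min\{P,\lambda\}$ is classical in majorization theory [15]. Spending just enough to maintain a target ratio is the threat-based principle of [16]. Full recharges were identified as the worst i.i.d. input for the policy of [6], and our upper bounds use Yao's principle [17]. Section IV uses the greedy shapers of network calculus [18].

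Section II gives the model. Sections III and IV treat finite and infinite relay batteries, respectively. Section V evaluates the ratio numerically, and Section VI concludes.

## II. System Model and Problem Formulation

The network is a directed acyclic graph with a source $\mathsf s$, a destination $\mathsf d$, and maximum out-degree $\Delta$. A *chain* is a network that consists of one path. The channels are static, and link $\ell$ has the power-rate function
$$g_\ell(P)=W_\ell\,g(\gamma_\ell P),$$
with bandwidth $W_\ell>0$ and gain $\gamma_\ell>0$. The function $g$ is twice continuously differentiable on $[0,\infty)$, with
$$g(0)=0,\quad g'>0,\quad g''<0,\quad g(\infty)=\infty,\quad g'(\infty)=0.$$
The links are *Gaussian* if $g(P)=\ln(1+P)$. Table I collects the notation.

**Table I. Main notations**

| Symbol | Definition |
|---|---|
| $E_v(t)$, $B_v$ | Energy harvested by node $v$ in $[0,t]$; its battery capacity |
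| $\theta_\ell$, $P_\ell$, $r_\ell$ | Time share, average power and rate of link $\ell$ |
| $\chi$, $\Delta$ | Fractional chromatic number; maximum out-degree |
| $D(T)$, $D^*(T)$ | Throughput of a policy by time $T$; offline optimum |
| $p_v(t)$ | Running DWF level of node $v$ |

### A. Energy Harvesting Model

Every node other than $\mathsf d$ has an initially empty battery of capacity $B_v\in(0,\infty]$. Energy arrives in packets, finitely many in each bounded interval, and their times and sizes are otherwise arbitrary. A packet of size $E$ raises the battery level from $b$ to $\min\{B_v,b+E\}$.

A power profile $P$ is *feasible* for $v$ if the level never becomes negative. Equivalently, for all $0\le t'\le t$,
$$\int_0^tP\le E_v(t),\qquad \int_{t'}^tP\le B_v+E_v(t)-E_v(t').\tag{1}$$
Hence mixtures of feasible profiles are feasible, and so is any nonnegative profile below a feasible one.

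### B. Transmission Policy

A *conflict graph* on the links specifies which pairs cannot be active together. Let $\Theta$ be the convex hull of the indicator vectors of its independent sets. As in [1], transmission stages may be arbitrarily short. A policy therefore chooses time shares $\theta(t)\in\Theta$ and average powers $P_\ell(t)\ge0$, such that the total power $P_v$ on the links leaving $v$ is feasible for $v$.

The rate of link $\ell$ is $r_\ell=\theta_\ell\, g_\ell(P_\ell/\theta_\ell)$, or zero if $\theta_\ell=0$. By concavity,
$$\theta_\ell\, g_\ell(P_\ell)\le r_\ell\le g_\ell(P_\ell).\tag{2}$$

The fractional chromatic number $\chi$ is the least number with $(1/\chi,\dots,1/\chi)\in\Theta$. For example, $\chi=2$ for a half-duplex chain with at least two hops. By linear programming duality, there is a probability vector $\pi$ on the links with
$$\sum_\ell\pi_\ell\theta_\ell\le 1/\chi\quad\text{for all }\theta\in\Theta.\tag{3}$$

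### C. Problem Formulation

The source always has data, and data buffers are unlimited. A *cut* assigns to each node a time $\tau_v\in[0,T]$ from which it lies on the source side, with $\tau_{\mathsf s}=0$ and $\tau_{\mathsf d}=T$. We define the throughput as
$$D(T)=\min_{\tau}\sum_{\ell=(v,w):\,\tau_v<\tau_w}\ \int_{\tau_v}^{\tau_w}r_\ell(t)\,dt.\tag{4}$$

This is the maximum flow of the time-expanded network [19]. On a chain, it is the amount delivered by forwarding data in order of arrival, as under the data causality constraint of [1]. In other topologies, it is the largest file size that can be delivered by time $T$. Random linear network coding delivers a file of any given smaller size without knowing the future rates, in the limit of short slots and small packets [20], [21].

The proofs use only (4) and the following consequence. Suppose the links of an $\mathsf s$–$\mathsf d$ path carry nondecreasing cumulative amounts $A_1\ge\dots\ge A_h$, starting from zero and growing no faster than the link rates. Then $D(T)\ge A_h(T)$. Indeed, if $(v,w)$ is the $k$-th link, then $A_k(\tau_w)$ is at most $A_{k-1}(\tau_v)$ plus the term of that link in (4), where $A_0(0)=0$.

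Let $D^*(T)$ be the supremum of $D(T)$ over all policies for the given arrivals. A policy is *online* if its actions at time $t$ depend only on the arrivals in $[0,t]$ and on private randomness. It is *$\rho$-competitive* if some constant $c$, independent of the arrivals and of $T$, satisfies
$$\mathbb E\,D(T)\ge\rho D^*(T)-c\quad\text{for all arrivals and all }T.$$
It is *strictly* $\rho$-competitive if $c=0$. Our goal is to find the largest possible $\rho$.

## III. Throughput Maximization with Finite Batteries

We first introduce a causal quantity that controls the performance of every offline policy. We then give an upper bound on the competitive ratio and a policy that attains it.

### A. The Running DWF Level

Fix a node $v$. For each $\lambda>0$, consider a *virtual battery* with the same capacity and arrivals as $v$, drained at power $\lambda$ whenever it is not empty. Its level $b_\lambda(t)$ is nonincreasing in $\lambda$. The *running DWF level* is
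$$p_v(t)=\sup\{\lambda>0:\ b_\lambda(t)>0\},\qquad \sup\emptyset=0.\tag{5}$$
It depends only on past arrivals and is finite except at arrival epochs.

If $B_v=\infty$, then $p_v(t)$ is the maximum of $(E_v(t)-E_v(t_i^-))/(t-t_i)$ over the past epochs $t_i$. This is the last power level of the DWF solution with deadline $t$.

Define $\psi(p)=g(p)-pg'(p)$ and $\psi_\ell(p)=W_\ell\,\psi(\gamma_\ell p)$. The function $\psi$ is increasing, with $\psi(0)=0$.

**Lemma 1.** *The running DWF level has the following properties.*

1. *If $n\ge0$ and $\int_0^\infty n(\lambda)\,d\lambda\le1$, then the profile $t\mapsto\int_0^{p_v(t)}\lambda\, n(\lambda)\,d\lambda$ is feasible for $v$.*
2. *For every feasible profile $P$, every link $\ell$ leaving $v$, and all $0\le t'\le t$,*
$$\int_{t'}^t g_\ell(P)\le\int_{t'}^t\psi_\ell(p_v)+g_\ell'(0)B_v.\tag{6}$$
*The last term can be omitted if $t'=0$.*

*Proof.* See Appendix 1. ∎

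*Remark 1.* Property 2 bounds all offline policies, on all intervals, by one rate $\psi_\ell(p_v(t))$ that is known online. Property 1 gives the energy cost of following a function of $p_v(t)$, and this cost does not depend on the arrivals.

### B. Upper Bound on the Competitive Ratio

One unit of energy, spent evenly over a time $t$, carries $u(t)=t\,g(1/t)$ units of data. The function $u$ is concave and increases from $0$ to $g'(0)$, with $u'(t)=\psi(1/t)$. The energy needed to follow the curve $a\,u(t)$ is
$$I(a)=\int_0^\infty g^{-1}\big(a\,u'(t)\big)\,dt .$$
We define
$$\rho(\chi,\Delta)=\max\{\rho\ge0:\ I(\chi\rho)\le\chi/\Delta\}.\tag{7}$$
The maximum exists because $I$ is nondecreasing and left-continuous, with $I(0)=0$ and $I(a)\ge a$.

For Gaussian links, put $x=t/(1+t)$, so that $u'(t)=-\ln(xe^{1-x})$. Integration by parts gives
$$I(a)=a\int_0^1\big(xe^{1-x}\big)^{-a}dx,\qquad 0\le a<1,\tag{8}$$
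and $I(a)\to\infty$ as $a\uparrow1$. Thus (7) becomes the equation in the abstract.

In a *single-radio* network, two links conflict exactly when they share a node. The *diamond* with $\Delta\ge2$ relays consists of $\Delta$ disjoint two-hop paths from $\mathsf s$ to $\mathsf d$. With single radios it has $\chi=\Delta$.

**Theorem 1.** *Let $\rho'>\rho(\chi,\Delta)$. On each of the following networks, no online policy is $\rho'$-competitive, even if it is centralized, randomized and informed of $T$.*

1. *Any single link with a finite battery $(\chi=\Delta=1)$.*
2. *Any chain with any conflict graph $(\Delta=1)$, with $B_v=\gamma_\ell=1$ and suitable bandwidths.*
3. *The single-radio diamond $(\chi=\Delta\ge2)$, with $B_v=\gamma_\ell=W_\ell=1$.*
4. *For any integers $\chi\ge1$ and $\Delta\ge2$, some network with these parameters and $B_v=\gamma_\ell=W_\ell=1$.*

*Proof.* See Appendix 2. ∎

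### C. Achievability of the Upper Bound

Write $\rho=\rho(\chi,\Delta)$ and
$$F(x)=\chi^{-1}g^{-1}\big(\chi\rho\,\psi(x)\big).$$

> **Algorithm 1: Online policy for a general network**
>
> 1. Every link receives the fixed time share $\theta_\ell=1/\chi$.
> 2. Every node $v$ tracks its level $p_v(t)$ by (5).
> 3. Every link $\ell$ leaving $v$ uses the average power $P_\ell(t)=F(\gamma_\ell\, p_v(t))/\gamma_\ell$.

**Theorem 2.** *Algorithm 1 is feasible in every network. For all arrivals and all $T$, it achieves*
$$D(T)\ge\rho(\chi,\Delta)\,\big(D^*(T)-c_0\big),\qquad c_0=\sum_{\ell=(v,w):\,v\ne\mathsf s}g_\ell'(0)B_v .\tag{9}$$

*Proof.* Let $n_\ell(\lambda)=F'(\gamma_\ell\lambda)/\lambda\ge0$. Since $F(0)=0$, we have $P_\ell(t)=\int_0^{p_v(t)}\lambda\,n_\ell(\lambda)\,d\lambda$. By Tonelli's theorem and the substitution $x=1/t$,
$$\int_0^\infty n_\ell=\int_0^\infty\frac{F'(x)}{x}\,dx=\int_0^\infty\frac{F(x)}{x^2}\,dx=\frac{I(\chi\rho)}{\chi}\le\frac1\Delta .$$
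At most $\Delta$ links leave $v$, so the total power of $v$ is feasible by Property 1 of Lemma 1.

The rate of link $\ell=(v,w)$ is
$$r_\ell=\chi^{-1}W_\ell\, g\big(\chi F(\gamma_\ell p_v)\big)=\rho\,\psi_\ell(p_v).$$
Take a cut $\tau$ that attains the minimum in (4) for these rates. Consider any other policy, with rates $\tilde r_\ell$ and node powers $\tilde P_v$. By (2), $\tilde r_\ell\le g_\ell(\tilde P_v)$. Property 2 then gives, whenever $\tau_v<\tau_w$,
$$\rho\int_{\tau_v}^{\tau_w}\tilde r_\ell\le\int_{\tau_v}^{\tau_w}r_\ell+\rho\,g_\ell'(0)B_v .$$
The last term is absent for $v=\mathsf s$, since $\tau_{\mathsf s}=0$. Now sum over the links. The left side is at least $\rho$ times the throughput of the other policy, and the right side is at most $D(T)+\rho c_0$. ∎

**Corollary 1.** *For all integers $\chi,\Delta\ge1$, the largest competitive ratio achievable on every finite-battery network with parameters $(\chi,\Delta)$ is exactly $\rho(\chi,\Delta)$. For every single link with a finite battery, the optimal ratio is $\rho(1,1)$, and it is attained strictly.*

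*Proof.* Combine Theorems 1 and 2. For a single link, $c_0=0$. ∎

*Remark 2.* For a single link, the hard input in Appendix 2 is a renewal process whose law may be revealed to the policy. Knowing the arrival statistics therefore does not improve the worst-case ratio.

*Remark 3.* The only property of the offline rates used above is $\tilde r_\ell\le g_\ell(\tilde P_v)$. So (9) also holds against an offline system that is full-duplex, free of interference, and able to reuse the whole energy of a node on each outgoing link.

*Remark 4.* Algorithm 1 needs neither a deadline nor a file size, so it also addresses the completion time problem of [1]. For every $M$, it delivers $M$ units of data no later than the offline optimum can deliver $M/\rho+c_0$.

## IV. Short-term Throughput Maximization with Infinite Relay Batteries

The constant $c_0$ is infinite when a relay has an infinite battery. An offline relay can then save its energy until data reaches it, so an online relay must also take its data supply into account. If each relay reacts only to its own buffer, it may lag behind its predecessor, and the lags can accumulate along the chain. We avoid this by letting all relays apply the same order-preserving map to their offline benchmarks.

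Consider a Gaussian chain with links $1,\dots,h$ of equal bandwidth, normalized to one, and with $\chi\ge2$. Node $k$ is the transmitter of link $k$. Let $U_k(t)$ be the offline optimum by time $t$ for the first $k$ links, with all conflicts removed. It depends only on the arrivals at nodes $1,\dots,k$ up to time $t$.

> **Algorithm 2: Online policy for a chain with infinite relay batteries**
>
> 1. Every link receives the time share $1/\chi$, and the source runs Algorithm 1.
> 2. With $\alpha_i=3-2^{1-i}$, every relay $k\ge2$ computes
> $$X_k(t)=\sup_{i\ge1}\ \min_{0\le t'\le t}\Big\{\frac{U_k(t')}{\alpha_i}+i\,(t-t')\Big\}.$$
> 3. While active, relay $k$ transmits with power $(e^{X_k'(t)}-1)/\gamma_k$, where $X_k'$ is the left derivative.

**Theorem 3.** *For every such chain, the following hold.*

1. *If the relay batteries are infinite, Algorithm 2 is feasible and strictly $\frac1{3\chi}$-competitive. The source battery and the number of hops are arbitrary.*
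2. *Whatever the battery sizes, no online policy is $\rho'$-competitive for any $\rho'>1/\chi$.*

*Proof.* See Appendix 3. ∎

*Remark 5.* The relay of [1] is a node with a single energy arrival at time zero and a peak power limit. Appendix 3 shows that Algorithm 2 respects peak limits at the relays. Thus, for Gaussian links, the system of [1] can deliver one sixth of its offline optimum at every instant. This requires no knowledge of the EH profile or the deadline, and it holds for any source battery.

## V. Numerical Results

Expanding the exponential in (8) gives
$$I(a)=ae^{-a}\sum_{k\ge0}\frac{a^k}{k!\,(k+1-a)} .$$
Table II lists the resulting ratios. For chains, the entries are worst-case values over the link parameters.

**Table II. Optimal competitive ratios for Gaussian links and finite batteries**

| Network | $\chi$ | $\Delta$ | $\rho(\chi,\Delta)$ |
|---|---|---|---|
| Single link, or full-duplex chain of any length | 1 | 1 | 0.602 |
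| Half-duplex chain with $h\ge2$ hops | 2 | 1 | 0.395 |
| Time-division chain with three hops | 3 | 1 | 0.287 |
| Time-division chain with four hops | 4 | 1 | 0.225 |
| Single-radio diamond with $\Delta$ relays | $\Delta$ | $\Delta$ | $0.602/\Delta$ |

The single-link value is close to the factor $1-1/e\approx0.632$ of [7], which requires i.i.d. arrivals of known mean. The half-duplex value exceeds half of the full-duplex value, because a link that is active half of the time can use twice the power. Finally, $\chi\rho(\chi,1)\to1$ as $\chi\to\infty$. In heavily constrained chains, almost all of the loss therefore comes from not knowing which link to schedule.

## VI. Conclusions

We determined the optimal competitive ratio for throughput in multi-hop EH networks with finite batteries and arbitrary arrivals. It depends only on $\chi$ and $\Delta$, and it is attained by letting each node follow its own running DWF level.

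Three questions remain open. First, the hard chains of Theorem 1 use unequal bandwidths; for equal bandwidths and finite batteries we only place the ratio between $\rho(\chi,1)$ and $1/\chi$. Second, the bounds of Theorem 3 differ by a factor of 3. Third, we do not know whether chains with finite relay batteries admit a strict ratio independent of their length.

## Appendix 1: Proof of Lemma 1

Let $C_\lambda(t)=\lambda\,\mathbf 1\{b_\lambda(t)>0\}$ be the power drawn from the virtual battery. It is feasible for $v$. It equals $\lambda$ for $\lambda<p_v(t)$ and zero for $\lambda>p_v(t)$.

**Property 1.** The profile equals $\int_0^\infty C_\lambda(t)\,n(\lambda)\,d\lambda$. Integrating the inequalities (1) for $C_\lambda$ against $n$ shows that it is feasible.

**Property 2.** Fix $\lambda$. The profile $Q=\min\{P,\lambda\}$ is feasible; let $b$ be its battery level. We claim that
$$\Phi(t)=\int_0^t(C_\lambda-Q)-\big(b(t)-b_\lambda(t)\big)^+$$
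is nondecreasing. Between arrivals, $b-b_\lambda$ is absolutely continuous with derivative $C_\lambda-Q$. There are three cases, each holding almost everywhere.

- Where $b>b_\lambda$, the two derivatives cancel and $\Phi'=0$.
- Where $b<b_\lambda$, the virtual battery is not empty, so $\Phi'=\lambda-Q\ge0$.
- Where $b=b_\lambda$, the derivative of $b-b_\lambda$ vanishes, so $\Phi'=0$.

At an arrival, both levels pass through the same nondecreasing 1-Lipschitz map, so $(b-b_\lambda)^+$ does not increase. This proves the claim.

From $\Phi(t)\ge\Phi(t')$ we obtain
$$\int_{t'}^t\min\{P,\lambda\}\le\int_{t'}^tC_\lambda+\big(b(t')-b_\lambda(t')\big)^+ .\tag{10}$$
The last term is at most $B_v$, and it is zero for $t'=0$.

Let $\mu(d\lambda)=-g_\ell''(\lambda)\,d\lambda$, a measure of total mass $g_\ell'(0)$. Integration by parts gives
$$\int_0^p\lambda\,\mu(d\lambda)=\psi_\ell(p),\qquad\int_0^\infty\min\{P,\lambda\}\,\mu(d\lambda)=g_\ell(P).$$
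Integrating (10) against $\mu$ yields (6). ∎

## Appendix 2: Proof of Theorem 1

Fix $\rho''$ with $\rho(\chi,\Delta)<\rho''<\rho'$, and put $a=\chi\rho''$. The input has two phases. The first stresses several links at once, and the second makes one of them the bottleneck.

**Step 1: The recharge process.** By (7), $I(a)>\chi/\Delta$. We can therefore choose $0<\delta<L<\infty$ such that
$$q(t)=g^{-1}\big(a\,u'(\max\{t,\delta\})\big)\quad\text{satisfies}\quad\int_0^Lq(t)\,dt\ge\frac\chi\Delta .\tag{11}$$
Let $\kappa=g'(q(0))$. Define $S(t)=\kappa/g'(q(t))$ for $t<L$, and $S(t)=0$ for $t\ge L$.

Since $q$ is nonincreasing, so is $S$, and $S=1$ on $[0,\delta]$. Hence there is a random variable $\xi\in[\delta,L]$ with $\Pr(\xi>t)=S(t)$. It satisfies $\mathbb E\,u(\xi)=\int_0^LS\,u'$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. The *epochs* are those of the times $0,\xi_1,\xi_1+\xi_2,\dots$ that lie in $[0,T_1)$, and each epoch starts a *cycle*. Let $N$ be the number of epochs, and put
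$$m=\mathbb EN\cdot\mathbb E\,u(\xi),\qquad V=\sum_{i<N}u(\xi_i).$$
Then $m\to\infty$ as $T_1\to\infty$, and $V\le g'(0)T_1/\delta$. Wald's identity and $u\le g'(0)$ give
$$\mathbb EV\ge m-g'(0).\tag{12}$$

**Step 2: The first phase.** Suppose we have a set of *test links* with $\gamma_\ell=1$ whose transmitters have $B_v=1$. Suppose also that a probability vector $\pi$ on these links satisfies (3) and
$$\sum_v\ \max_{\ell\text{ leaving }v}\pi_\ell\le\frac1\Delta ,\tag{13}$$
where $\pi_\ell=0$ for the other links.

During $[0,T_1)$, each transmitter of a test link receives a unit packet at every epoch and nothing else. All other nodes have deterministic arrivals. The deadline is $T=T_1+1$.

Fix an online policy, and let $Y_\ell=W_\ell^{-1}\int_0^{T_1}r_\ell$. We claim that
$$\sum_\ell\pi_\ell\,\mathbb EY_\ell\le\rho''m.\tag{14}$$

Condition on the private randomness and on the history up to the start of a cycle. Let $\theta(t)$ and $P_\ell(t)$ be the actions that the policy would take $t$ time units later if no further epoch had occurred. Set them to zero beyond time $T_1$. Since the policy is online, these are its actual actions for $t<\xi$.

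Each test transmitter holds one unit of energy, so (13) gives $\sum_\ell\pi_\ell\int_0^LP_\ell\le1/\Delta$. The tangent to $g$ at $q(t)$ gives
$$\theta_\ell\, g(P_\ell/\theta_\ell)\le\theta_\ell\,\psi(q)+g'(q)P_\ell .$$
Multiply by $\pi_\ell S(t)$, sum over $\ell$, and integrate. By (3) and $S\,g'(q)=\kappa$, the conditional expected contribution of the cycle to $\sum_\ell\pi_\ell Y_\ell$ is at most
$$\frac1\chi\int_0^LS\,\psi(q)+\frac\kappa\Delta=\frac1\chi\int_0^LS\,g(q)-\kappa\Big(\frac1\chi\int_0^Lq-\frac1\Delta\Big)\le\frac a\chi\int_0^LS\,u' .$$
The last step uses (11) and $g(q)\le au'$. The right side equals $\rho''\,\mathbb E\,u(\xi)$. Whether cycle $i$ starts is determined by the earlier cycles, so summing over the cycles proves (14).

**Step 3: The second phase.** By (14), some test link $j$ has $\mathbb EY_j\le\rho''m$. The inputs below agree on $[0,T_1)$ for all $j$, so we may choose $j$ in this way.

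During $[T_1,T]$, only the nodes on the path from the receiver of link $j$ to $\mathsf d$ obtain energy. They receive unit packets so frequently that, by time division, they can forward $W_jg'(0)T_1/\delta$ units of data in this interval. This is possible because $g$ is unbounded.

In each case below, we verify that, for some $\beta$ with $\beta\rho'>\rho''$,
$$D(T)\le\int_0^Tr_j\qquad\text{and}\qquad D^*(T)\ge\beta\,W_jV.\tag{15}$$
The transmitter of link $j$ has at most one unit of energy left at time $T_1$, so $\int_0^Tr_j\le W_j(Y_j+g'(0))$. If the policy were $\rho'$-competitive with constant $c\ge0$, then (12) and (15) would give
$$\rho''m+g'(0)\ge\rho'\beta\,\big(m-g'(0)\big)-\frac{c}{\min_\ell W_\ell}.$$
This is false for large $T_1$, which completes the proof once (15) is verified.

*Cases 1 and 2.* Take all $h$ links as test links, with $\pi$ from (3). Condition (13) holds because $\Delta=1$. Choose $\Lambda>h$ so large that $\beta=1-h/\Lambda$ satisfies $\beta\rho'>\rho''$, and set $W_k=\Lambda^{h-k}$.

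The cut with $\tau_v=0$ before link $j$ and $\tau_v=T$ after it gives the first part of (15).

For the second part, consider a cycle $i<N$. The offline policy activates one link at a time. It gives the share $1/\Lambda$ to each link $k<j$ and the share $\beta$ to link $j$, all with average power $1/\xi_i$. By (2), each of these links has rate at least $\beta W_j\,g(1/\xi_i)$. Thus $\beta W_jV$ units of data cross link $j$ before $T_1$, and they reach $\mathsf d$ in the second phase.

A single link with arbitrary $W,\gamma$ and finite $B$ reduces to the case $h=1$ by measuring energy in units of $B$ and time in units of $\gamma B$.

*Case 3.* Take the $\Delta$ links leaving $\mathsf s$ as test links, with uniform $\pi$. They conflict pairwise, so (3) and (13) hold. The relays receive no energy in the first phase.

Take the cut with $\tau_v=T$ for $\mathsf d$ and the receiver of link $j$, and $\tau_v=0$ elsewhere. The other relays never have energy, so only link $j$ contributes to this cut. The offline policy uses link $j$ alone, with power $1/\xi_i$ in cycle $i$. Hence (15) holds with $\beta=1$.

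*Case 4.* Let $\mathsf s$ be the root of a tree with out-degrees at most two and leaves $v_1,\dots,v_\chi$. Leaf $v_i$ has $\Delta$ test links $(i,1),\dots,(i,\Delta)$. Each leads to its own relay, which has a link to $\mathsf d$.

Test links $(i,k)$ and $(i',k')$ conflict exactly when $i+k\not\equiv i'+k'\pmod\chi$, and there are no other conflicts. The test links thus form a complete $\chi$-partite graph with parts of size $\Delta$. Its fractional chromatic number is $\chi$, and the uniform vector $\pi_\ell=1/(\chi\Delta)$ satisfies (3) and (13).

In the first phase, the relays receive nothing. The inner nodes of the tree receive a unit packet every $\delta$ time units, so the tree can feed any one leaf at rate $g(1/\delta)\ge g(1/\xi_i)$. The argument of Case 3 now gives (15) with $\beta=1$. ∎

## Appendix 3: Proof of Theorem 3

Both parts use the following consequence of $\ln y\le R-1+e^{-R}y$:
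$$\theta\ln(1+\gamma P/\theta)\le\theta R+e^{-R}\gamma P\qquad(R\ge0).\tag{16}$$

**Part 1, Step 1: The benchmarks.** For fixed rates, let $D_k(t)$ be the value of (4) for the first $k$ links. Truncating or extending a cut shows that $D_k$ is nondecreasing, that $D_k\le D_{k-1}$, and that $D_k(t)\le D_k(t')+\int_{t'}^tr_k$ for $t'\le t$.

Take suprema over policies. Each $U_k$ is then nondecreasing with $U_k(0)=0$, and by (2),
$$U_1\ge\dots\ge U_h\ge D^*.$$
Fix $k\ge2$ and $T$, and write $U=U_k$, $X=X_k$ and $H=\gamma_kE_k(T)$. By (16),
$$U(t)-U(t')\le R\,(t-t')+e^{-R}H\qquad(0\le t'\le t\le T,\ R\ge0).\tag{17}$$
In particular, $U$ is continuous and $U\le H$ on $[0,T]$.

**Step 2: The curve $X$.** Let
$$Z_i(t)=\min_{0\le t'\le t}\{U(t')/\alpha_i+i\,(t-t')\},$$
so that $X=\sup_iZ_i$. Each $Z_i$ is nondecreasing and $i$-Lipschitz. Using (17) with $R=i\alpha_i$ for the lower bound, and $t'=t$ for the upper bound, we get
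$$\frac{U(t)-e^{-i\alpha_i}H}{\alpha_i}\le Z_i(t)\le\frac{U(t)}{\alpha_i}.\tag{18}$$
Since $\alpha_i$ increases from $2$ to $3$, it follows that $U/3\le X\le U/2$.

Suppose $i\ge2$ and $Z_i(t)\ge Z_{i-1}(t)$. Apply (18) to both indices and use $\alpha_i-\alpha_{i-1}=2^{1-i}$. This gives
$$Z_i(t)\le\frac{U(t)}{\alpha_i}\le m_iH,\qquad m_i=2^{i-1}e^{-(i-1)\alpha_{i-1}}.\tag{19}$$
For $i=1$, (19) always holds with $m_1=1/2$.

Let $[t_0,T]$ be any interval with $U(t_0)>0$. Since $m_i\to0$, (19) shows that $Z_i<Z_{i-1}$ on this interval for all large $i$. There, $X$ is a maximum of finitely many Lipschitz functions. As $X$ is nondecreasing and $0\le X\le U/2$, it is absolutely continuous on $[0,T]$.

**Step 3: Energy causality.** Let $G_i$ be the set of $t\in[0,T]$ at which $U(t)>0$ and $i$ is the smallest index with $X(t)=Z_i(t)$. Almost everywhere on $G_i$ we have $X'=Z_i'\le i$, and hence
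$$e^{X'}-1\le\frac{e^i-1}{i}\,X'.$$
By (19), $X\le m_iH$ on $G_i$. Since $X$ is nondecreasing, $\int_{G_i}X'\le m_iH$. Therefore
$$\int_0^T\big(e^{X'}-1\big)\le H\sum_{i\ge1}\frac{e^i-1}{i}\,m_i .$$

The first four terms of the series are below $0.860$, $0.865$, $0.172$ and $0.029$. For $i\ge5$ we have $\alpha_{i-1}\ge2.875$, so the remaining terms sum to at most
$$\frac e5\sum_{i\ge5}\big(2e^{-1.875}\big)^{i-1}<0.01 .$$
The series is thus less than $2$. Relay $k$ is active a fraction $1/\chi\le1/2$ of the time, so it spends at most $H/\gamma_k=E_k(T)$ by time $T$. This holds for every $T$ and the battery is infinite, so the profile is feasible.

**Step 4: Data causality.** Link $k\ge2$ has rate $X_k'/\chi$. The map from $U_k$ to $X_k$ is order-preserving and is the same for all $k$. Hence $X_2\ge\dots\ge X_h$.

For the first link, (8) gives $I(1/2)\le\frac12\int_0^1x^{-1/2}dx=1$, so $\rho(\chi,1)\ge1/(2\chi)$. By Property 2 of Lemma 1 with $t'=0$,
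$$\int_0^tr_1\ge\rho(\chi,1)\,U_1(t)\ge\frac{U_2(t)}{2\chi}\ge\frac{X_2(t)}{\chi}.$$
The cumulative amounts therefore form a valid flow, and
$$D(T)\ge\frac{X_h(T)}\chi\ge\frac{U_h(T)}{3\chi}\ge\frac{D^*(T)}{3\chi}.$$

Finally, suppose relay $k$ has a peak power limit $P_M$, and impose it in the definition of the benchmarks. Then $U_k$ is Lipschitz with constant $g_k(P_M)$. The same is true of each $Z_i$, and hence of $X_k$. So the active power never exceeds $P_M$, as claimed in Remark 5.

**Part 2.** Let $\Lambda>h$, $\varepsilon>0$, $T=1+\varepsilon$ and $R_k=\Lambda^{h-k+1}$. During $[0,1)$, node $k$ receives a total energy $e^{R_k}/\gamma_k$ in equal, evenly spaced packets that fit in its battery, starting at time zero.

Fix an online policy, and let $x_k=\int_0^1\theta_k$. By (3), some link $j$ has $\mathbb Ex_j\le1/\chi$. During $[1,T]$, only the nodes after link $j$ receive energy, and they receive enough to forward $R_j$ units of data. By the cut at link $j$ and (16) with $R=R_j$,
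$$\mathbb E\,D(T)\le(1/\chi+\varepsilon)R_j+1 .$$

During $[0,1]$, the offline policy activates one link at a time. It gives the share $1/\Lambda$ to each link $k<j$ and the share $1-h/\Lambda$ to link $j$, with average powers $e^{R_k}/\gamma_k$. By (2), each of these links has rate at least $(1-h/\Lambda)R_j$. Hence $D^*(T)\ge(1-h/\Lambda)R_j$.

Since $R_j\ge\Lambda$, letting $\Lambda\to\infty$ and then $\varepsilon\to0$ shows that every $\rho'$-competitive policy has $\rho'\le1/\chi$. ∎
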